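\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\F{{\bf F}}
\def\KK{K3^{[2]}}
\def\Co{{\rm Co}}
\def\McL{{\rm McL}}
\def\GL{{\rm GL}}
\def\rk{{\rm rk}\,}
\def\tr{{\rm Tr}}
\def\cS{${\mathcal S}$}
\def\pf{\noindent{\bf Proof:\ }}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand\theintrothm{\Alph{introthm}}

\title{A computer-free proof of the H\"ohn--Mason theorem\\ on hyperk\"ahler manifolds of type $\KK$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
H\"ohn and Mason showed that the finite symplectic automorphism groups of hyperk\"ahler manifolds of type $\KK$ are the subgroups of $M_{23}$ with at least four orbits on $24$ points, together with the subgroups of $3^{1+4}{:}2.2^2$ and $3^4{:}A_6$. Their proof depends on large machine computations. We give a short proof which can be checked by hand and enumerates neither subgroups nor fixed-point lattices. The main new step is a fixed-point theorem for $2$-groups acting on the $276$ equiangular lines in $\R^{23}$.
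\end{abstract}

\section{Introduction}

A hyperk\"ahler manifold has \emph{type $\KK$} if it is a deformation of the Hilbert scheme of two points on a K3 surface. An automorphism is \emph{symplectic} if it preserves the holomorphic $2$-form. The finite groups of symplectic automorphisms of K3 surfaces were found by Mukai~\cite{Mu}. The purpose of this paper is to give a simple proof of the corresponding theorem for type $\KK$ and of its converse, both due to H\"ohn and Mason~\cite{HM}.

\begin{introthm}\label{main}
A finite group of symplectic automorphisms of a hyperk\"ahler manifold of type $\KK$ is isomorphic to
\begin{itemize}
\itemsep0em
\item[(a)] a subgroup of $M_{23}$ having at least four orbits on the $24$ points, or
\item[(b)] a subgroup of one of the groups $3^{1+4}{:}2.2^2$ and $3^4{:}A_6$ in $\Co_0$ which belong to \cS-lattices (see Section~\ref{leech}).
\end{itemize}
\end{introthm}

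\begin{introthm}\label{real}
Every group as in (a) or (b) acts faithfully and symplectically on some hyperk\"ahler manifold of type $\KK$.
\end{introthm}

The proof in~\cite{HM} embeds the group in the isometry group $\Co_0$ of the Leech lattice $\Lambda$ and restricts its elements by the equivariant index theorem. A computer search, which passes through $279{,}343$ classes of subgroups of $2^{12}{:}M_{24}$, leaves $198$ classes in $\Co_0$. Their lattices are then tested for wall divisors, again by machine. One may start instead from the table of $290$ fixed-point sublattices of $\Lambda$ in~\cite{HM2}, but that table rests on the same enumeration.

We need neither the index theorem nor these lists. Theorems~\ref{main} and~\ref{real} will be deduced from the following criterion.

\begin{introthm}\label{crit}
A finite group acts faithfully and symplectically on some hyperk\"ahler manifold of type $\KK$ if, and only if, it is isomorphic to a subgroup $G\subseteq\Co_0$ whose fixed-point lattice $K=\Lambda^G$ has the following properties:
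\begin{itemize}
\itemsep0em
\item[(i)] $\rk K\geq 4$;
\item[(ii)] some inner product in $K$ is odd;
\item[(iii)] $K\otimes\Z_p$ contains a vector of norm $-2$ for every odd prime $p$.
\end{itemize}
\end{introthm}

The delicate point is the necessity of (ii). If (ii) fails, one has to produce a wall divisor, that is, a vector of norm $5/2$ in a certain discriminant class of $\Lambda_G$. In their proof of Mongardi's conjecture, Fu, Wang and Zheng~\cite[Section~3.2]{FWZ} show that $G$ then fixes a vector of norm $6$, and they find a vector of norm at most $9/2$ in the class. This is not enough for $\KK$, and for that case they quote~\cite{HM}. (They also mention unpublished work of Brandhorst and Muller on the conjecture, which we have not seen.) We use the same vector of norm $6$, and reach $5/2$ by the next result.

\begin{introthm}\label{twogroups}
Let $Y\subset V=\R^{23}$ be the set of $552$ vectors of norm $5/2$ on the $276$ equiangular lines preserved by $\Co_3$, and let $P\subseteq\Co_3$ be a $2$-group. Then some vector of $Y$ is either fixed by $P$ or orthogonal to $V^P$.
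\end{introthm}

Once Theorem~\ref{crit} is known, there are two cases. If the form on $K$ has rank at least $2$ modulo every prime, then Kond\=o's proof~\cite{Ko} of Mukai's theorem applies and gives (a). Otherwise, the short vectors of $K$ contain one of two small configurations, and these give the two groups in (b).

Several other ideas are borrowed. The geometric input is Mongardi's lattice criterion, as in~\cite{HM}, and Kond\=o's method was first applied to $\KK$ by Mongardi~\cite{Mo0}. The embedding into $\Lambda$ is due to Gaberdiel, Hohenegger and Volpato~\cite{GHV}, and we follow Zheng's corrected proof~\cite{Zh}. The alternative between coordinate frames and \cS-lattices goes back to Curtis~\cite{Cu} and is used in~\cite{GHV,HM}. The sufficiency in Theorem~\ref{crit} follows arguments of Huybrechts~\cite{Hu} and Mongardi~\cite{Mo1}. We take for granted Nikulin's lattice theory, the classifications of Niemeier lattices and of \cS-lattices, and standard facts on the Mathieu and Conway groups from~\cite{Atlas,CS}, each stated where it is used. The count of deformation classes in~\cite{HM} is not treated here.

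Section~\ref{back} collects the background. Theorem~\ref{twogroups} is proved in Section~\ref{lines}, and Theorem~\ref{crit} in Section~\ref{cond}. In Section~\ref{groups} we identify the groups and prove Theorems~\ref{main} and~\ref{real}.

\section{Background on lattices and $\KK$}\label{back}

\subsection{Even lattices}

The \emph{norm} of a vector is $x^2=(x,x)$, and a \emph{root} is a vector of norm $2$. For an even lattice $K$, let $A_K=K^*/K$ be the discriminant group with its quadratic form $q_K$, and let $\ell_p(K)=\dim A_K/pA_K$. Then
$$\alpha_p(K):=\rk K-\ell_p(K)$$
is the rank of the bilinear form on $K/pK$. The number $\alpha_2(K)$ is even, so condition (ii) says that $\alpha_2(K)\geq2$. If $p$ is odd and $\alpha_p(K)\geq 2$, then $K\otimes\Z_p$ represents every unit. For a group $G$ of isometries of a lattice $M$, we write $M^G$ for the fixed-point lattice and $M_G$ for its orthogonal complement.

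We use three results from~\cite[Sections~1.5, 1.6, 1.9 and Theorem~1.12.2]{Ni}.
\begin{itemize}
\item[(N1)] Let $S$ be a nondegenerate primitive sublattice of an even unimodular lattice $M$, and let $K=S^\perp$. Then $M/(S\oplus K)$ is the graph of an isomorphism $(A_S,q_S)\cong(A_K,-q_K)$. An isometry of $S$ extends to $M$ by the identity on $K$ if, and only if, it is trivial on $A_S$.
\item[(N2)] For odd $p$, a $\Z_p$-lattice is determined by its rank, determinant and discriminant form.
\item[(N3)] Let $D=S\oplus\langle\pm2\rangle$ be even of signature $(t_+,t_-)$. Let $c_\pm\geq0$ satisfy $t_++c_+\equiv t_-+c_-\pmod 8$, and put $c=c_++c_-$. Suppose that $\ell_2(D)\leq c$, and that for each odd $p$ there is a $\Z_p$-lattice of rank $c$ and determinant $(-1)^{c_-}|A_D|$ whose discriminant form is the $p$-part of $-q_D$. (This is automatic if $\ell_p(D)<c$.) Then $D$ embeds primitively in an even unimodular lattice of signature $(t_++c_+,t_-+c_-)$.
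\end{itemize}

\begin{lem}\label{embed}
Let $S$ be a positive-definite primitive sublattice of rank at most $20$ in an even unimodular lattice of signature $(24,0)$ or $(20,4)$, and let $K=S^\perp$.
\begin{itemize}
\itemsep0em
\item[(a)] $S\oplus\langle2\rangle$ embeds primitively in the even unimodular lattice ${\rm II}_{25,1}$.
\item[(b)] Let $\epsilon=\pm1$. Suppose that $\alpha_2(K)\geq2$ and that $K\otimes\Z_p$ represents $2\epsilon$ for all odd $p$. Then $S\oplus\langle2\epsilon\rangle$ embeds primitively in an even unimodular lattice of signature $(24,0)$ if $\epsilon=1$, and of signature $(20,4)$ if $\epsilon=-1$.
\end{itemize}
\end{lem}

\pf Apply (N3), noting that $\ell_2(D)=\ell_2(K)+1$ and $\ell_p(D)=\ell_p(K)$ for odd $p$. In (a) we have $c=\rk K+1$, so the conditions hold. In (b) we have $c=\rk K-1\geq\ell_2(D)$ and $(-1)^{c_-}=\epsilon$. Since $\det K=|A_S|$, the complement of $\langle2\epsilon\rangle$ in $K\otimes\Z_p$ is the required $\Z_p$-lattice. \qed

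\medskip
A \emph{Leech pair} $(S,G)$ consists of a positive-definite even lattice $S$ without roots and a group $G\subseteq O(S)$ which is trivial on $A_S$ and satisfies $S^G=0$.

\begin{lem}[cf.~\cite{Ko,Zh}]\label{chamber}
Let $(S,G)$ be a Leech pair. Let $S\oplus\Z r$, where $r^2=2$, be primitive in an even unimodular lattice $M$ of signature $(24,0)$ or $(25,1)$. Then $G$ acts on $M$ with $M_G=S$, and preserves a Weyl chamber which has $r$ as a simple root.
\end{lem}

\pf The action extends by (N1). Choose a generic real vector $h$ orthogonal to $S\oplus\Z r$, of negative norm in the indefinite case. By primitivity, the roots orthogonal to $h$ lie in $S\oplus\Z r$, so they are $\pm r$. For small $\eta$, the $G$-fixed vectors $h\pm\eta r$ therefore lie in the interiors of two chambers with common wall $r^\perp$. \qed

\subsection{Symplectic automorphisms}

For $X$ of type $\KK$, the lattice $H^2(X,\Z)$ is isometric to $L=E_8(-1)^2\oplus U^3\oplus\langle-2\rangle$, and the automorphism group of $X$ acts faithfully on it (see~\cite[Section~3]{Mo1}). The only other geometric fact we need is the following.

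\begin{thm}[Mongardi {\cite[Theorem~4.1]{Mo1}, \cite[Proposition~2.12]{Mo2}}]\label{mongardi}
A finite group $G\subseteq O(L)$ is induced by symplectic automorphisms of some manifold of type $\KK$ if, and only if, $L_G$ is negative-definite and contains neither a vector of norm $-2$ nor a vector $\delta$ of norm $-10$ with $\delta/2\in L^*$.
\end{thm}

\subsection{The Leech lattice and its \cS-lattices}\label{leech}

By Conway's theorem~\cite[Chapters~10 and~12]{CS}, the shortest vectors in a nonzero class of $\Lambda/2\Lambda$ form a pair $\pm x$ of norm $4$, a pair $\pm x$ of norm $6$, or a \emph{frame} of $24$ mutually orthogonal pairs of norm $8$. The second case occurs exactly when the norms in the class are $2\bmod4$. The stabilizer of a frame is $2^{12}{:}M_{24}$. We note one consequence:
\begin{equation}\label{ten}
\mbox{if $k^2=10$, $w^2=6$ and $k\equiv w\bmod 2\Lambda$, then $(k,w)=0$ and $\bigl(\tfrac{k\pm w}2\bigr)^2=4$.}
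\end{equation}
Indeed, $(k\pm w)/2$ are nonzero vectors of $\Lambda$ whose norms add up to $8$.

A sublattice $\Sigma\subseteq\Lambda$ is an \emph{\cS-lattice} if each class of $\Sigma/2\Sigma$ contains a vector of norm at most $6$. From Curtis's classification~\cite{Cu,Atlas} we need two entries.
\begin{itemize}
\item Up to conjugacy, there is one \cS-lattice $\Sigma_4$ of rank $4$ with nine pairs of vectors of norm $4$. It is isometric to $A_2\otimes A_2$, and its pointwise stabilizer is $3^4{:}A_6$.
\item Up to conjugacy, there is one \cS-lattice $\Sigma_6$ of rank $6$. It is isometric to $E_6^*(3)$, its vectors of norm $6$ being the roots of $E_6$. Its pointwise stabilizer is $3^{1+4}{:}2$, and its setwise stabilizer induces $\{\pm1\}\times W(E_6)$ on it.
\end{itemize}
The group $3^{1+4}{:}2.2^2$ of Theorem~\ref{main} is the preimage, in this setwise stabilizer, of the four-group generated by the reflections in two orthogonal roots of $E_6$. All such pairs of roots are conjugate under $W(E_6)$.

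\section{Equiangular lines and $2$-subgroups of $\Co_3$}\label{lines}

\subsection{The $276$ lines}

Fix $u\in\Lambda$ of norm $6$. Its stabilizer $\Co_3$ acts on $V=u^\perp\subset\Lambda\otimes\R$, with character $\chi$ say. Put
$$Y=\{x-u/2\mid x\in\Lambda,\ x^2=4,\ (x,u)=3\}\subset V.$$
This set consists of $276$ pairs $\pm y$, which we call \emph{lines}. We have $y^2=5/2$, and $(y,y')=\pm1/2$ for $y'\neq\pm y$. The following facts are standard~\cite{Atlas},~\cite[Chapter~10]{CS}. The stabilizer of a vector of $Y$ is $\McL$. It is transitive on the other $275$ lines, with stabilizer $U_4(3)$, and $U_4(3)$ has a single class of involutions. The centralizer of an involution in $\McL$ is $2.A_8$. On elements of $\McL$ of order $2$ and $4$, the character $\chi$ has the values $7$ and $3$, respectively.

Let $\pi_y$ be the endomorphism $v\mapsto(v,y)y$ of $V$. Sums involving $\pi_y$ are taken over lines.

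\begin{lem}\label{basic}
Let $g\in\Co_3$.
\begin{itemize}
\itemsep0em
\item[(a)] The number of lines fixed by $g$ is $(\chi(g)^2+\chi(g^2))/2$, and
\begin{equation}\label{moment}
\sum\bigl((y,gy)-\tfrac12\bigr)\,\pi_y\ =\ 3(g+g^{-1})+3(\chi(g)-5).
\end{equation}
\item[(b)] If $v\in V$ has integral inner product with all of $Y$, then $gv-v\in\Lambda$.
\end{itemize}
\end{lem}

\pf (a) We have $\tr(\pi_y\pi_{y'})=(y,y')^2$, so the Gram matrix of the $\pi_y$ is $6I+J/4$, where $J$ is the all-one matrix. As in Gerzon's bound~\cite{LS}, the $\pi_y$ are therefore a basis of the $276$-dimensional space of symmetric endomorphisms. This gives the number of fixed lines. Next, $\sum\pi_y=30$, since both sides have inner product $75$ with each $\pi_{y'}$. Hence
$$\sum(y,Ay)\,\pi_y=6A+3\,\tr A$$
holds for $A=\pi_{y'}$, and so for all symmetric $A$. Take $A=(g+g^{-1})/2$.

(b) In the usual coordinates, with $e_i^2=1/8$, take $u=5e_0+e_1+\dots+e_{23}$. Let $\Lambda'$ be the span of $Y+u/2$. It contains $u$, the vectors $x_i=4(e_0+e_i)$ for $i\neq0$, and the vectors $x_B=2\sum_{i\in B}e_i$ for octads $B\ni0$. Together with $8e_0$, these span $\Lambda$. Moreover $24e_0=\sum_{0\neq i\in B}x_i-2x_B\in\Lambda'$. So $\Lambda'$ has index at most $3$, and must equal $\{\lambda\in\Lambda\mid(\lambda,u)\in3\Z\}$. It follows that $\Lambda\cap V$ lies in the span of $Y$. Thus $v$ lies in $(\Lambda\cap V)^*$, so it is the projection of some $\lambda\in\Lambda$, and $gv-v=g\lambda-\lambda$. \qed

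\subsection{Proof of Theorem~\ref{twogroups}}

Assume that \emph{no vector of $Y$ is fixed by $P$ or orthogonal to $V^P$}. Then no element of $P$ negates a vector of $Y$. So an element which fixes a line fixes it pointwise, and lies in a conjugate of $\McL$. By Lemma~\ref{basic}(a), an involution $t\in P$ fixes a line. Hence $\chi(t)=7$, and $t$ fixes $36$ lines. In the same way, an element of order $4$ in $P$ has $\chi=3$ and fixes $8$ lines.

Taking traces in~(\ref{moment}) gives $\sum((y,ty)-\frac12)=72$. The fixed lines contribute $72$ and no other term is positive. Therefore
\begin{equation}\label{invol}
(y,ty)=\tfrac12\ \mbox{ if }ty\neq y,\qquad\qquad\sum_{ty=y}\pi_y=3(1+t).
\end{equation}

Since involutions have fixed vectors, $|P|\geq4$. Choose a normal subgroup $Q\unlhd P$ of order $4$. If $Q=\langle s,t\rangle$ is a four-group, then~(\ref{invol}) gives $\sum_{ty=y}(y,sy)=3(7+7)=42$. Each of these $36$ terms is $5/2$ or $1/2$, so $Q$ fixes $12$ lines.

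\begin{lem}\label{parts}
Let $(m,n)=(4,2)$ if $Q$ is cyclic, and $(m,n)=(3,4)$ otherwise. The lines fixed by $Q$ have a set of representatives $F=Z_1\cup\dots\cup Z_m\subset Y$, with $|Z_j|=n$, such that distinct vectors have inner product $\frac12$ if they are in the same part and $-\frac12$ if not.
\end{lem}

\pf Let $y_0\in Y$ be fixed by $Q$, and let $t\in Q$ be an involution. Represent the other $35$ lines fixed by $t$ by vectors $y$ with $(y,y_0)=\frac12$. The centralizer $2.A_8$ of $t$ in the stabilizer of $y_0$ is transitive on them, because $U_4(3)$ has one class of involutions. The group $A_8$ has one class of subgroups of index $35$, so we may label these vectors by the partitions of $\{1,\dots,8\}$ into two tetrads. A given partition meets $18$ others evenly and $16$ oddly, and these are the suborbits. By~(\ref{invol}), the $35$ vectors add up to $7y_0$, so each has inner product $\frac12$ with exactly $18$ of the others. Thus two of them have inner product $\frac12$ precisely when their tetrads meet evenly.

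The image of $Q$ in $A_8$ is generated by $(12)(34)$, which fixes $7$ partitions, or by $(12)(34)(56)(78)$, which fixes $11$. So the first occurs when $Q$ is cyclic and the second when it is not. In the first case, take the parts
$$\{-y_0,-y_{1234}\},\quad\{y_{1256},y_{1278}\},\quad\{y_{1257},y_{1268}\},\quad\{y_{1258},y_{1267}\}.$$
In the second case, take
$$\{-y_0,-y_{1234},-y_{1256},-y_{1278}\},$$
$$\{y_{1357},y_{1368},y_{1458},y_{1467}\},\quad\{y_{1358},y_{1367},y_{1457},y_{1468}\}.$$
The inner products are then as stated. \qed

\medskip
Let $b_j$ be the sum of the vectors in $Z_j$. The Gram matrix of $F$ has eigenvalue $2$ on the functions with sum zero on each part, $n+2$ on the functions of total sum zero which are constant on each part, and $0$ on the constants. So $\sum b_j=0$ is the only linear relation in $F$. Since $P$ normalizes $Q$, it follows that \emph{for each $g\in P$, either $g$ or $-g$ permutes $F$}, and this permutation respects the partition.

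For $y\in Y\setminus\pm F$, put $c_j=(y,b_j)$. These are integers with $|c_j|\leq n/2$ and $\sum c_j=0$. The projection $y_F$ of $y$ to the span of $F$ is determined by the products $(y,z)=\pm\frac12$ for $z\in F$, and the eigenvalues give
\begin{equation}\label{proj}
y_F^2\ =\ \sum_j\Bigl(\frac12\Bigl(\frac n4-\frac{c_j^2}n\Bigr)+\frac{c_j^2}{n(n+2)}\Bigr)\ =\ \frac{mn}8-\frac{\sum c_j^2}{2(n+2)}.
\end{equation}
We call $\bar y=\frac14\sum_{g\in Q}gy$ the \emph{mean} of $y$. By assumption, no mean is orthogonal to $V^P$. Also
\begin{equation}\label{sep}
(\bar y,\bar y')\leq\tfrac12\quad\mbox{if $y$ and $y'$ lie in different $Q$-orbits.}
\end{equation}
In particular, a mean of norm at least $1$ comes from only one orbit. We now find enough means to obtain a contradiction.

\paragraph{Case 1.} \emph{$Q=\langle s\rangle$ is cyclic.} Let $d_j$ be the difference of the two vectors in $Z_j$. The $d_j$ have norm $4$, and are orthogonal to each other and to all $b_i$. We claim that all of the vectors
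\begin{equation}\label{means}
\tfrac14(b_i+b_j)\quad(i\neq j)\qquad\mbox{and}\qquad\tfrac14(\pm d_1\pm d_2\pm d_3\pm d_4)
\end{equation}
are means. The former lie on three mutually orthogonal axes.

Call $y$ \emph{negative} if $(y,sy)=-\frac12$. For $g=s$, the right side of~(\ref{moment}) vanishes on $V^Q$. Hence
\begin{equation}\label{neg}
\sum_{\rm negative\ lines}(\bar y,v)^2=2\sum_{z\in F}(z,v)^2\qquad(v\in V^Q).
\end{equation}
Let $y$ be negative. Taking $v\perp F$ shows that $\bar y=y_F$. By~(\ref{invol}), the norm $\bar y^2=\frac14(\frac32+(y,s^2y))$ is $1$ if $s^2y=y$, and $\frac12$ otherwise. By~(\ref{proj}), norm $\frac12$ means that $(c_j)$ is a permutation of $(1,1,-1,-1)$, and norm $1$ means that all $c_j$ vanish. So $\bar y$ is of the first or second kind in~(\ref{means}), respectively. Taking $v=b_i+b_j$ in~(\ref{neg}) shows that each of the three axes occurs. Taking $v=d_1$ shows that $16$ negative lines are of the second kind. Their $32$ vectors form $16$ orbits, so by~(\ref{sep}) all $16$ choices of signs occur. This proves the claim.

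Choose $h\in V^P$ orthogonal to no mean, and put $\beta_j=(h,b_j)$. Then $\sum\beta_j=0$, and $\beta_i+\beta_j\neq0$ for $i\neq j$. If $-g$ permuted $F$ for some $g\in P$, inducing $\sigma$ on the parts, we would have $\beta_j+\beta_{\sigma(j)}=0$. This forces $\sigma=1$ and all $\beta_j=0$, which is impossible. So $P$ permutes $F$. No element induces a double transposition of the parts, for $\beta_1=\beta_2$ and $\beta_3=\beta_4$ would give $\beta_1+\beta_3=0$. A $2$-subgroup of $S_4$ without double transpositions fixes two points, so we may assume that $P$ preserves $Z_1$ and $Z_2$.

Since $P$ fixes no vector of $F$, we have $(h,d_j)=0$ whenever $P$ preserves $Z_j$. Thus $(h,d_1)=(h,d_2)=0$, and $(h,d_3)=\pm(h,d_4)$ whether or not $Z_3$ and $Z_4$ are interchanged. So $h$ is orthogonal to one of the vectors~(\ref{means}), a contradiction.

\paragraph{Case 2.} \emph{$Q$ is a four-group.} Now $\dim V^Q=(23+3\cdot7)/4=11$, so $F$ spans $V^Q$ and $\bar y=y_F$. On $Y$, the group $Q$ has $3(36-12)=72$ orbits of length $2$, and hence $96$ orbits of length $4$. By~(\ref{invol}), their means have norms $\frac32$ and $1$, respectively.

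By~(\ref{proj}), norm $1$ means that $\pm(c_j)$ is a permutation of $(2,-1,-1)$. This leaves $2\cdot3\cdot16=96$ candidates for $\bar y$, so by~(\ref{sep}) all of them occur. In particular,
\begin{equation}\label{one}
\tfrac14b_1+\tfrac12(z+z')\quad\mbox{is a mean for all $z\in Z_2$, $z'\in Z_3$.}
\end{equation}
Norm $\frac32$ means that all $c_j$ vanish. Then $\bar y=f_1+f_2+f_3$, where $f_j$ is one of the six vectors $\frac14(z+z'-z''-z''')$ with $\{z,z',z'',z'''\}=Z_j$. These have norm $\frac12$ and lie on three orthogonal \emph{axes of $Z_j$}. If two different means share two summands, then by~(\ref{sep}) their third summands are opposite. As there are $72=2\cdot6^2$ such means, \emph{any two summands are completed to a mean by exactly the two vectors on one axis of the remaining part.}

The $2$-group $P$ preserves one part up to sign, say $Z_1$. So each $g\in P$ maps $v=(b_2-b_3)/3$ to $\pm v$. The values of $(c_j)$ just found, together with $(z,b_j)\in\{4,-2\}$ for $z\in F$, show that $v$ has integral inner product with all of $Y$. But $2v$ has norm $64/3$ and is not in $\Lambda$. By Lemma~\ref{basic}(b), we must have $gv=v$. Hence either $g$ preserves each $Z_j$, or $gZ_1=-Z_1$ and $gZ_2=-Z_3$. In the second case, the mean~(\ref{one}) with $z'=-gz$ is orthogonal to $V^P$.

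So $P$ preserves each $Z_j$. Having no fixed point there, it induces a double transposition, which negates two axes of $Z_j$. Thus each part has at most one axis not orthogonal to $V^P$. Choose $f_1\perp V^P$, and choose $f_2\perp V^P$ on each of two different axes. The two completions $f_3$ lie on different axes, since $f_1$ and $f_3$ determine the axis of $f_2$. One of them is orthogonal to $V^P$, and then so is the mean $f_1+f_2+f_3$. This contradiction proves Theorem~\ref{twogroups}. \qed

\section{Conditions on the fixed-point lattice}\label{cond}

In this section we prove Theorem~\ref{crit}. Let $M$ be the even unimodular lattice of signature $(20,4)$. For any $v\in M$ of norm $-2$, the lattice $v^\perp$ is isometric to $L(-1)$.

\paragraph{Necessity.} Let $G$ act faithfully and symplectically. Identify $L(-1)$ with $v^\perp$. Since $|A_L|=2$, the action extends to $M$ with $v$ fixed. Put $S=M_G=L_G(-1)$ and $T=M^G$. By Theorem~\ref{mongardi} and (N1), $(S,G)$ is a Leech pair of rank at most $20$.

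By Lemmas~\ref{embed}(a) and~\ref{chamber}, $G$ acts on ${\rm II}_{25,1}$, preserving a chamber and fixing one of its simple roots $r$. By Conway's theorem~\cite[Chapter~27]{CS}, there is a unique vector $\rho$ having inner product $-1$ with all simple roots; it is isotropic, and $\rho^\perp/\Z\rho\cong\Lambda$. So $G$ fixes the unimodular plane $\langle\rho,r\rangle$, whose complement is $\Lambda$. Thus $G\subseteq\Co_0$ and $\Lambda_G=S$.

The lattices $K=\Lambda^G$ and $T$ have the same rank, determinant and discriminant form. This gives (i), and (iii) follows from (N2) because $v\in T$.

Suppose that (ii) fails. Then $\alpha_2(T)=\alpha_2(K)=0$, so $v/2\in T^*$. By (N1), there is $s\in S^*$ with $s+v/2\in M$. We have $2s\in S$ and $s^2\equiv\frac12\pmod2$. The class $2s+2\Lambda$ is $G$-invariant, since $G$ is trivial on $A_S$, and it contains a unique pair $\pm u$ of norm $6$. If an element of $G$ negated $u$, then $u$ would be orthogonal to $K$. This would give $u/2-s\in S$ and $\frac32\equiv s^2\pmod 2$, which is false. So $u\in K$, and $G\subseteq\Co_3$.

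Apply Theorem~\ref{twogroups} to a Sylow $2$-subgroup $P$ of $G$, and let $y=x-u/2$ be the resulting vector. If $P$ fixes $y$, then $\sum_{g\in G/P}gx$ lies in $K$ and has odd inner product $3\,|G:P|$ with $u$, contrary to assumption. So $y$ is orthogonal to $V^P$, and hence to $K$. As $y-s\in\Lambda$, we get $y-s\in S$, so that $y+v/2\in M$. Then $2y\in S$ has norm $10$, and $y$ has integral inner products with $v^\perp$. This contradicts Theorem~\ref{mongardi}.

\paragraph{Sufficiency.} Assume (i)--(iii), and put $S=\Lambda_G$. By Lemma~\ref{embed}(b), there is a primitive embedding $S\oplus\Z v\subset M$ with $v^2=-2$. By (N1), $G$ acts faithfully on $v^\perp=L(-1)$, and $L_G=S(-1)$. This lattice is negative-definite and has no vectors of norm $-2$. If $\delta\in S$ had norm $10$ and $\delta/2\in(v^\perp)^*$, then $\delta/2$ would represent the nonzero discriminant class of $v^\perp$. Thus $(\delta+v)/2\in M$, contradicting primitivity. So Theorem~\ref{mongardi} applies. \qed

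\section{Isomorphism types of the groups}\label{groups}

Throughout this section, $G\subseteq\Co_0$ and $K=\Lambda^G$ has rank at least $4$.

\subsection{Groups related to $M_{23}$}

The following is Kond\=o's argument~\cite{Ko}, with four orbits in place of five.

\begin{prop}\label{mathieu}
If $\alpha_p(K)\geq2$ for all primes $p$, then $G$ is as in Theorem~\ref{main}(a).
\end{prop}

\pf By Lemmas~\ref{embed}(b) and~\ref{chamber}, $G$ acts on a Niemeier lattice $N$ with roots. It permutes a set $\Delta$ of simple roots and fixes one of them. Since $\Delta$ is a basis of $N\otimes\R$, the action on $\Delta$ is faithful and has $\rk K\geq4$ orbits. Let $\Gamma\cong O(N)/W(N)$ be the stabilizer of $\Delta$, and let $\Gamma_1$ be the subgroup preserving each component. These groups are given in~\cite[Chapters~16 and~18]{CS}; for the subgroups of $M_{24}$ used below, see~\cite[Chapters~10 and~11]{CS}.

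For three root systems, we embed $G$ in $M_{23}$ with the same number of orbits.
\begin{itemize}
\itemsep0em
\item $A_1^{24}$: Here $\Gamma=M_{24}$ in its natural action.
\item $D_4^6$: Here $\Gamma=3.S_6$ is the group of the hexacode. Label the central node of each component by $0\in\F_4$ and the outer nodes by the nonzero elements. The action on $\Delta$ becomes that of $3.S_6\subset2^6{:}3.S_6\subset M_{24}$ on the $24$ points.
\item $A_2^{12}$: Here $\Gamma=2.M_{12}$. The stabilizer of a simple root is $M_{11}$, with orbits of lengths $1,1,22$. The subgroup $M_{11}\subset M_{23}$ has orbits of lengths $1,11,12$. The two permutation characters are equal, with constituents of degrees $1,1,1,10,11$.
\end{itemize}
In the other cases it suffices to embed $G$ in $S_5$, $\GL_2(3)$ or $2\times L_3(2)$, because each of these lies in $M_{23}$ with at least four orbits. Indeed, $S_5$ is the stabilizer of an outer node of $D_4^6$. The group $\GL_2(3)$ is the stabilizer in $M_{11}$ of a triple in the orbit of length $11$. The group $2\times L_3(2)\subset2^4{:}A_7$ preserves sets of sizes $1,7,2,14$.
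\begin{itemize}
\itemsep0em
\item $A_3^8$: The stabilizer of a component in $\Gamma=2.(2^3{:}L_3(2))$ is $2\times L_3(2)$.
\item $A_5^4D_4$ and $E_6^4$: Here $\Gamma=\GL_2(3)$, the group of the tetracode.
\item $A_4^6$, $A_6^4$, $A_8^3$ and $D_6^4$: A nontrivial element of $\Gamma_1$, if there is one, fixes no node. So $G$ embeds in $\Gamma/\Gamma_1$, which is $S_5$, $A_4$, $S_3$ or $S_4$, respectively.
\item For the remaining $13$ root systems, $|\Gamma|\leq8$. Every group of order at most $8$ embeds in one of the three groups. \qed
\end{itemize}

\subsection{Groups related to \cS-lattices}

\begin{lem}\label{frame}
If $G$ preserves a frame whose vectors have odd inner product with some $k\in K$, then $\alpha_p(K)\neq1$ for all odd $p$.
\end{lem}

\pf The group $G$ permutes the $24$ frame vectors $f$ with $(f,k)>0$, acting as a subgroup of $M_{24}$. They form an orthogonal basis of $\Lambda\otimes\Z_p$. So there are $\rk K\geq4$ orbits, and $\alpha_p(K)$ is the number of orbits of length prime to $p$.

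Suppose that there is just one such orbit. Then $p\nmid24$. At least three orbits have length divisible by $p$, so $p$ is $5$ or $7$, and some orbit has length exactly $p$. This orbit lies in a unique octad. For $p=5$, this is the Steiner property. For $p=7$, the orbit is a cycle of an element of shape $1^37^3$; this element fixes at least three octads because $759\equiv3\pmod7$, and they contain different $7$-cycles. Thus $G$ preserves an octad and its complement. Each contains an orbit of length prime to $p$, a contradiction. \qed

\medskip
Call $a,b_1,b_2,b_3\in\Lambda$ a \emph{star} if they have norm $4$, with $(a,b_i)=-2$ and $(b_i,b_j)=1$ for $i\neq j$. The vectors $a$ and $b_i+a/2$ are then mutually orthogonal, so a star spans a lattice of determinant $4\cdot3^3=108$. The lattice $\Sigma_6$ contains a star: each of the $27$ minimal weights $a$ in a class of $E_6^*/E_6$ lies in five triples with sum zero, and we take the $b_i$ from three of them.

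\begin{lem}\label{star}
The pointwise stabilizer of a star is conjugate to $3^{1+4}{:}2.2^2$.
\end{lem}

\pf Put $b_i'=-a-b_i$, so that $a,b_1',b_2',b_3'$ is also a star. The vectors $k=a+\sum b_i$ and $k'=a+\sum b_i'$ have norm $10$. Let $\pm w$ and $\pm w'$ be the vectors of norm $6$ in their classes modulo $2\Lambda$. The vectors $k-2b_i$ also have norm $10$. By~(\ref{ten}), $w$ is orthogonal to them and to $k$, and hence to the star. The same holds for $w'$.

The vectors $(k+w)/2$ and $(k'\pm w')/2$ have norm $4$. All have inner product $-1$ with $a$, so no two are opposite. Since $(k,k')=-8$, we get $\frac14(-8\pm(w,w'))\geq-2$, that is, $(w,w')=0$. So the Gram matrix of
$$\Sigma=\langle a,\,b_1,\,b_2,\,b_3,\,(k+w)/2,\,(k'+w')/2\rangle$$
is the same for every star, and $\det\Sigma=108\cdot6^2/4^2=243=\det\Sigma_6$. For a star in $\Sigma_6$, the \cS-lattice property gives $\Sigma\subseteq\Sigma_6$, and so $\Sigma=\Sigma_6$. Hence $\Sigma$ is always isometric to $\Sigma_6$. It is therefore an \cS-lattice, and is conjugate to $\Sigma_6$.

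An element fixing the star maps $w$ to $\pm w$ and $w'$ to $\pm w'$. So it preserves $\Sigma$, and acts on it through the group generated by the reflections in $w$ and $w'$. Conversely, all such elements fix the star. \qed

\begin{prop}\label{exceptional}
If $K$ satisfies (i)--(iii) and $\alpha_p(K)=1$ for some odd prime $p$, then $G$ is conjugate to a subgroup of $3^4{:}A_6$ or $3^{1+4}{:}2.2^2$.
\end{prop}

\pf Give $W=K/2K\subseteq\Lambda/2\Lambda$ the quadratic form $q(x)=x^2/2\bmod2$. Call a class of $W$ \emph{regular} if it has odd inner product with some class of $W$. By Lemma~\ref{frame}, a regular class contains no frame, so its shortest vectors form a $G$-invariant pair $\pm x$. As $x$ is not orthogonal to $K$, no element of $G$ negates it (cf.~\cite[Section~3.2]{FWZ}). Thus \emph{each regular class contains a vector of $K$ of norm $4$ or $6$}, according as $q=0$ or $q=1$.

\smallskip
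\emph{Step 1: $p=3$.} By (iii), there is a nonzero linear map $\lambda\colon K\to\F_p$ with
$$(x,x')\equiv-2\lambda(x)\lambda(x')\pmod p.$$
By (ii), there are $a,b\in K$ with $4\leq a^2\leq b^2\leq6$ and $(a,b)$ odd and positive. Since $(a-b)^2\geq4$, the triple $(a^2,b^2,(a,b))$ is one of
$$(4,4,1),\quad(4,6,1),\quad(4,6,3),\quad(6,6,1),\quad(6,6,3).$$
The prime $p$ divides the corresponding Gram determinant, which is $15$, $23$, $15$, $35$ or $27$. Suppose that $p$ is $5$, $7$ or $23$. Then $-2$ is not a square modulo $p$, so $K$ has no vectors of norm $4$. This leaves $(6,6,1)$. But then $a-b$ is regular of norm $10$, and~(\ref{ten}) gives a vector of norm $4$ in $K$.

So $p=3$, and $(x,x')\equiv\lambda(x)\lambda(x')\pmod3$. We choose the sign of each vector of norm $4$ in $K$ so that $\lambda=1$. Vectors of norm $6$ have $\lambda=0$. Since $\Lambda$ has minimal norm $4$, inner products of vectors in different classes are now determined by their parity:
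$$\begin{array}{l|cc}
&\mbox{odd}&\mbox{even}\\ \hline
\mbox{both of norm }4&1&-2\\
\mbox{both of norm }6&\pm3&0
\end{array}$$

\emph{Step 2: some regular class has $q=0$.} Suppose not. Take $e,f\in W$ with odd inner product. For $c\in\langle e,f\rangle^\perp$, the class $e+c$ is regular, so $q(c)=0$. Hence the classes $e+c$ have even inner products. They give $2^{\rk K-2}$ mutually orthogonal vectors $x_i\in K$ of norm $6$, each having inner product $\pm3$ with the vector of norm $6$ in $f$. Bessel's inequality gives $2^{\rk K-2}\cdot\frac96\leq6$, so $\rk K=4$ and the $x_i$ are a basis of $K\otimes\R$. As $(K,x_i)\subseteq3\Z$, we get $2K\subseteq\bigoplus\Z x_i$. Then $\alpha_3(K)=0$, a contradiction.

\smallskip
\emph{Step 3: the two configurations.} By Step 2, there are $e,f\in W$ with $q(e)=q(f)=0$ and odd inner product. Put $W'=\langle e,f\rangle^\perp$, so that $\dim W'\geq2$.

If $q$ has no nontrivial zero on $W'$, then $\dim W'=2$ and $\rk K=4$. The five classes $e$, $f$ and $e+f+c$ with $0\neq c\in W'$ have $q=0$ and odd inner products. They give five vectors with the nonsingular Gram matrix $3I+J$, which is impossible. So we can choose independent $c,d\in W'$ with $q(c)=0$.

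Suppose that $(c,d)$ is odd. Then $\langle e,f,c,d\rangle$ is a sum of two hyperbolic planes. Its nine nonzero classes with $q=0$ form a $3\times3$ grid, two of them having even inner product precisely when they share a row or column. By the table, the nine vectors of norm $4$ span a lattice $A_2\otimes A_2$. The other six nonzero classes contain differences of these vectors, of norm $6$. So this lattice is an \cS-lattice conjugate to $\Sigma_4$, and $G$ lies in a conjugate of $3^4{:}A_6$.

Suppose that $(c,d)$ is even. If $q(d)=0$, the classes in $e+\langle c,d\rangle$ give four vectors of norm $4$ with mutual inner products $-2$, whose sum has negative norm. So $q(d)=1$. Let $b_1,b_1',b_2,b_3$ be the vectors of norm $4$ in the classes $e$, $e+c$, $f$, $e+f+d$. Then $(b_1,b_1')=-2$, and all other inner products between them are $1$. So $-b_1-b_1',\,b_1,\,b_2,\,b_3$ is a star in $K$, and Lemma~\ref{star} applies. \qed

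\subsection{Proofs of the main theorems}

\noindent{\bf Proof of Theorem~\ref{main}:} By Theorem~\ref{crit}, we may assume that $G\subseteq\Co_0$ and that $K$ satisfies (i)--(iii). Then $\alpha_2(K)\geq2$, and $\alpha_p(K)\geq1$ for all odd $p$. So Proposition~\ref{mathieu} or Proposition~\ref{exceptional} applies. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{real}:} We check the conditions of Theorem~\ref{crit}. Let $G\subseteq M_{23}$ have at least four orbits, and let it permute the coordinates of $\Lambda$, fixing $e_0$. Then $\rk K\geq4$. The fixed vectors $8e_0$ and $5e_0+e_1+\dots+e_{23}$ have inner product $5$, which gives (ii). Since $8e_0$ has norm $8$, we have $\alpha_p(K)\geq1$ for odd $p$. Lemma~\ref{frame} improves this to $\alpha_p(K)\geq2$, which gives (iii).

The groups $3^4{:}A_6$ and $3^{1+4}{:}2.2^2$ fix $\Sigma_4$ and the span of a star, respectively. These lattices have rank $4$ and determinants $81$ and $108$, which gives (i), and (iii) for $p\geq5$. Each contains two vectors of norm $4$ with inner product $1$. This gives (ii), and also (iii) for $p=3$, because $-2$ is a square in $\Z_3$. \qed

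\end{document}
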